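\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\area}{area}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}

\title{Ehrhart Polynomials of Rational Polygons\\ via Combinatorial Mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all polynomials that occur as Ehrhart functions of convex rational polygons. Such a polynomial is fixed by the numbers $i$ and $b$ of interior and boundary lattice points. We prove that a pair $(i,b)$ occurs if and only if $i=0$ and $b\ge3$, or $i=1$ and $1\le b\le9$, or $i\ge2$ and $b\ge1$. This is the rational counterpart of Scott's theorem, and it solves a problem of McAllister and Moriarity. For $i\ge 2$, examples were previously known only for $b\le5i+4$. For $i=1$, the bound was known for triangles. Our examples are obtained by mutating a lattice triangle until it is very thin and then applying a tropical map to one of its sides.
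\end{abstract}

\section{Introduction}

Let $P\subset\RR^2$ be a convex polygon with rational vertices. By Ehrhart's theorem, the function $L_P(t):=|tP\cap\ZZ^2|$ of a positive integer $t$ is a quasi-polynomial \cite{BR}. It is a polynomial when $P$ is a lattice polygon. It may also be a polynomial when the vertices of $P$ have large denominators \cite{MWoods}, which is the extreme case of \emph{period collapse}. We call $P$ \emph{pseudo-integral} if $L_P$ is a polynomial. If such a polygon has $i$ interior and $b$ boundary lattice points, then
\begin{equation}\label{eq:pick}
L_P(t)=\Big(i+\frac b2-1\Big)t^2+\frac b2\,t+1 .
\end{equation}
For lattice polygons, the possible pairs $(i,b)$ were found by Scott in 1976 \cite{Scott}. They are the pairs with $b\ge3$ such that $i=0$, or $b\le 2i+6$, or $(i,b)=(1,9)$.

Our method is based on \emph{combinatorial mutations} \cite{ACGK}, which are piece-wise linear shears that preserve the lattice. Clarke, Higashitani and Zaffalon \cite{CHZ} used chains of such shears to carry period collapse from Gelfand--Tsetlin polytopes to restricted chain-order polytopes. We use the same idea to carry the Ehrhart polynomial of a lattice triangle to triangles whose height over an edge is barely larger than one. We then shear one side of the triangle and keep the other side fixed. This changes the Ehrhart function. If the shear bends exactly one unit below the top vertex, however, the change is a polynomial.

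\begin{example}\label{ex:intro}
The triangle with vertices $(-6,-1)$, $(\frac32,-1)$, $(0,\frac15)$ is obtained from a lattice triangle by mutations and a change of coordinates. It has $(i,b)=(1,9)$. Apply the map $(x,y)\mapsto(x+\min\{5,1-5y\},y)$ to its right side. The result is the quadrilateral in Figure~\ref{fig:intro}, which is pseudo-integral with $(i,b)=(2,14)$. One more mutation gives the triangle with vertices $(-\frac{15}2,-1)$, $(\frac65,-1)$, $(0,\frac1{29})$. The same operation, with $29$ in place of $5$, produces the quadrilateral
\[
\conv\big\{(-\tfrac{15}2,-1),\ (\tfrac{151}5,-1),\ (\tfrac{754}{25},-\tfrac{28}{29}),\ (0,\tfrac1{29})\big\}.
\]
Its Ehrhart function is $20t^2+19t+1$, so it has $(i,b)=(2,38)$.
\begin{figure}[h]
\centering
\begin{tikzpicture}[x=0.8cm,y=2.2cm]
\draw[fill=gray!15] (-6,-1)--(6.5,-1)--(6.25,-0.8)--(0,0.2)--cycle;
\draw[fill=gray!45] (-6,-1)--(1.5,-1)--(0,0.2)--cycle;
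\foreach \x in {-6,...,6} \fill (\x,-1) circle (1.6pt);
\foreach \x in {-1,0,1} \fill (\x,0) circle (1.6pt);
\node[above] at (0,0.2) {$(0,\frac15)$};
\node[right] at (6.25,-0.75) {$(\frac{25}4,-\frac45)$};
\end{tikzpicture}
\caption{The first triangle (dark) and quadrilateral of Example~\ref{ex:intro}, with their lattice points. The vertical scale is enlarged.}
\label{fig:intro}
\end{figure}
\end{example}

In this paper we find all pairs $(i,b)$ that occur for pseudo-integral polygons. Haase and McAllister \cite{HM} observed that there are more such pairs than in Scott's list. McAllister and Moriarity \cite{MM} took up the problem of classifying them and showed that $b=1$ and $b=2$ occur for every $i\ge1$. Bohnert \cite{Boh} solved the problem for half-integral polygons, where $b=2i+7$ occurs for every $i\ge1$. The problem is also recorded as open in \cite{MR}.

The strongest earlier results that we know are due to McAllister and Williford \cite{MWill}. They realised all pairs of positive integers with $b\le5i+4$, and they proved that $b\le9$ for pseudo-integral \emph{triangles} with $i=1$. We show that there is no upper bound on $b$ for any $i\ge2$, and that $b\le 9$ holds for \emph{all} pseudo-integral polygons with $i=1$. Together, these two statements complete the classification.

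\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:prelim} recalls mutations and the basic properties of pseudo-integral polygons, and fixes our notation for the case $i=1$ (Setup~\ref{setup}). Section~\ref{sec:main} states the classification (Theorem~\ref{thm:main}) and its two ingredients, a construction (Theorem~\ref{thm:construct}) and a bound (Theorem~\ref{thm:one}). These are proved in Section~\ref{sec:proofs}. Section~\ref{sec:obs} contains consequences and questions.

\section{Preliminaries}\label{sec:prelim}

All polygons are convex, rational and two-dimensional. A segment from $z$ to $z+\tau d$, where $d\in\ZZ^2$ is primitive and $\tau\ge0$, has \emph{length} $\tau$. We write $\per(P)$ for the sum of the lengths of the edges of $P$.

\subsection{Combinatorial mutations}

Let $w,\xi\in\ZZ^2$ be orthogonal. The associated \emph{tropical map} is
\[
\varphi_{w,\xi}:\RR^2\to\RR^2,\qquad z\mapsto z+\max\{0,\langle\xi,z\rangle\}\,w .
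\]
If $\varphi_{w,\xi}(P)$ is convex, it is called a \emph{combinatorial mutation} of $P$. The map $\varphi_{w,\xi}$ has inverse $\varphi_{-w,\xi}$, permutes $\ZZ^2$ and commutes with positive dilations. This gives the following well-known fact.

\begin{prop}[{\cite{ACGK,CHZ}}]\label{prop:mut}
A combinatorial mutation of $P$ has the same Ehrhart function as $P$.
\end{prop}

\subsection{Pseudo-integral polygons}

The next proposition is known \cite{MWoods,MM,MWill}. We include its short proof.

\begin{prop}\label{prop:basic}
Let $P$ be pseudo-integral, with $i$ interior and $b$ boundary lattice points. Then \eqref{eq:pick} holds, $b=\per(P)\ge1$, and $tP$ has $bt$ boundary lattice points for all $t\ge1$. If the origin is the only interior lattice point of $P$, then every edge lies on a line $\langle u,z\rangle=-1$ with $u\in\ZZ^2$ primitive.
\end{prop}

\begin{proof}
Choose $D\geq 1$ such that $DP$ is a lattice polygon. Pick's theorem for the multiples of $DP$ gives $L_P(t)=\area(P)t^2+\frac12\per(P)t+1$. By Ehrhart--Macdonald reciprocity \cite{BR}, the polygon $tP$ has $L_P(-t)$ interior lattice points, and hence $\per(P)t$ boundary lattice points. Taking $t=1$ proves the first claim.

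Now let the origin be the only interior lattice point. Each edge $E$ lies on a line $\langle u_E,z\rangle=-h_E$, with $u_E$ primitive and $h_E>0$. Suppose that $t\equiv1\pmod D$. Then $tE$ has no lattice points if $h_E\notin\ZZ$, and it has at most $t\cdot\operatorname{length}(E)+1$ lattice points in any case. Letting $t\to\infty$, we see that every $h_E$ is an integer. By \eqref{eq:pick},
\[
\sum_E h_E\operatorname{length}(E)=2\area(P)=b=\sum_E\operatorname{length}(E),
\]
so every $h_E$ equals $1$.
\end{proof}

\subsection{Polygons with one interior lattice point}

\begin{setup}\label{setup}
Let $P$ be a polygon with the origin in its interior, such that every edge lies on a line $\langle u,z\rangle=-1$ with $u\in\ZZ^2$ primitive. We call $u$ the \emph{normal} of the edge. The origin is then the only interior lattice point, and $\per(P)=2\area(P)$.

The \emph{level} $q=q(v)$ of a vertex $v$ is the least positive integer with $qv\in\ZZ^2$. The vector $\xi_v:=-qv$ is primitive. Indeed, a common divisor of its entries divides $\langle u,\xi_v\rangle=q$, where $u$ is the normal of an edge at $v$, and $q$ is minimal. After a change of coordinates in $\mathrm{SL}_2(\ZZ)$ we may therefore assume that $v=(0,-1/q)$. Going counterclockwise, the edges entering and leaving $v$ then have normals $(a_v',q)$ and $(a_v,q)$, where $a_v<a'_v$ are coprime to $q$. The interval $[a_v,a'_v]$ is well defined up to translation by $q\ZZ$. We put
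\[
\ell(v):=a_v'-a_v .
\]
In any coordinates, the two normals at $v=(x,y)$ differ by $\pm\ell(v)\,q\,(y,-x)$, and their determinant is $\pm q\,\ell(v)$.
\end{setup}

A two-dimensional fan is \emph{regular} if each maximal cone is spanned by a basis of $\ZZ^2$. Every rational fan has a regular refinement. Let $z_1,\dots,z_R$ be the primitive ray generators of a complete regular fan, in cyclic order, and define $c_j\in\ZZ$ by $z_{j-1}+z_{j+1}=c_jz_j$. Then by \cite[Section~2.5]{Ful},
\begin{equation}\label{eq:twelve}
\sum_{j=1}^R(3-c_j)=12 .
\end{equation}

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
A polynomial is the Ehrhart function of a convex rational polygon if and only if it has the form \eqref{eq:pick} for integers $i$ and $b$ that satisfy one of the following:
\[
i=0\ \text{ and }\ b\ge3;\qquad i=1\ \text{ and }\ 1\le b\le9;\qquad i\ge2\ \text{ and }\ b\ge1 .
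\]
\end{theorem}

We first describe the polygons that realise these pairs, and then explain the bound for $i=1$.

\medskip
\noindent\textbf{Thin triangles.}
Define $f_0=f_1=1$ and $f_{k+2}=3f_{k+1}-f_k$, which gives the Fibonacci numbers $1,1,2,5,13,34,\dots$. By induction, $f_k^2+f_{k+1}^2+1=3f_kf_{k+1}$. Put
\[
N_k:=f_k^2+f_{k+1}^2=3f_kf_{k+1}-1,\qquad
T_k:=\conv\Big\{\Big(-\frac{3f_{k+1}}{f_k},-1\Big),\ \Big(\frac{3f_k}{f_{k+1}},-1\Big),\ \Big(0,\frac1{N_k}\Big)\Big\}.
\]
This is the triangle associated with the Markov triple $(f_k,f_{k+1},N_k)$. The mutations of such triangles and their period collapse are known \cite{AKfake,CGK,KW}. We verify what we need directly.

\begin{prop}\label{prop:thin}
For all $k\ge0$ we have $L_{T_k}(t)=\frac92t(t+1)+1$.
\end{prop}

\begin{proof}
Write $(f,g,f')=(f_k,f_{k+1},f_{k+2})$, so that $f+f'=3g$ and $ff'=g^2+1$. Let
\[
\Delta_k:=\conv\{(0,0),\,(3g/f,0),\,(0,3f/g)\}.
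\]
The map $(x,y)\mapsto(x,y)+\max\{0,fx+f'y-3g\}\,(f',-f)$ becomes a tropical map when the lattice point $(1,1)$ is taken as the origin. Its bending line cuts $\Delta_k$ along the segment from $(3g/f,0)$ to $(0,3g/f')$. The map fixes the part below this segment, and it sends the vertex $(0,3f/g)$ to $(3f'/g,0)$. Hence the image of $\Delta_k$ is $\Delta_{k+1}$. Since $\Delta_0$ is three times the standard triangle, Proposition~\ref{prop:mut} shows that every $\Delta_k$ has Ehrhart function $\frac92t(t+1)+1$.

The affine unimodular map $(x,y)\mapsto(y-x,y-1)$ sends $\Delta_k$ to the triangle with vertices $(0,-1)$, $(-3g/f,-1)$ and $(3f/g,3f/g-1)$. The last two vertices lie on the line $f^2x-N_ky=-1$, which meets the $y$-axis at $(0,1/N_k)$. So the tropical map $(x,y)\mapsto(x,y-\max\{0,x\})$ sends this triangle to $T_k$.
\end{proof}

\noindent\textbf{Shearing one side.}
With $N=N_k$, the triangle $T_k$ is given by $-1\le y\le 1/N$ and $(Ny-1)/f_k^2\le x\le(1-Ny)/f_{k+1}^2$. We keep its left side and move its right side by a piece-wise linear shear.

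\begin{definition}
For integers $m,h\ge0$, let $P_k(m,h)$ be the set of points $(x,y)$ such that $-1\le y\le1/N$ and
\[
\frac{Ny-1}{f_k^2}\ \le\ x\ \le\ \frac{1-Ny}{f_{k+1}^2}+m\min\{N,\,1-Ny\}+h\min\{0,y\}.
\]
\end{definition}

\begin{theorem}\label{thm:construct}
Suppose that $b:=9+mN_k-h$ is larger than $3/(f_kf_{k+1})$. Then $P_k(m,h)$ is a convex rational polygon with at most five vertices, and its Ehrhart function is
\[
mt^2+\frac b2\,t(t+1)+1 .
\]
So it is pseudo-integral, with $m+1$ interior and $b$ boundary lattice points.
\end{theorem}

The polygons of Example~\ref{ex:intro} are $P_1(1,0)$ and $P_2(1,0)$. The case $k=1$ gives $2\le b\le5i+4$, which matches the upper range of \cite{MWill}.

\medskip
\noindent\textbf{Balanced polygons.}
In a pseudo-integral polygon, the periodic contributions of different vertices may cancel each other. For $i=1$ we can describe this cancellation exactly.

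\begin{definition}
Fix Setup~\ref{setup} and let $q\ge1$. Wrap the intervals $[a_v,a'_v]$ of all vertices of level $q$ around the circle $\RR/q\ZZ$, and let $\mu_q(x)$ be the number of times that $x$ is covered. We call $P$ \emph{balanced} if, for every $q$, the function $\mu_q(x)+\mu_q(-x)$ is constant outside a finite set. We put
\[
n_q:=\frac1q\sum_{q(v)=q}\ell(v).
\]
\end{definition}

If $P$ is balanced, then integration shows that the constant is $2n_q$. Moreover, $n_q$ is an integer. This is clear for $q=1$. For $q\ge2$, no interval has an endpoint at $0$, so $n_q=\mu_q(0)$.

\begin{theorem}\label{thm:one}
Fix Setup~\ref{setup}. The polygon $P$ is pseudo-integral if and only if it is balanced. In this case $\per(P)+\sum_qn_q=12$ and $\per(P)\le9$.
\end{theorem}

\begin{example}
Let $P=\conv\{(1,0),(0,\frac13),(-1,0),(-\frac13,-\frac23)\}$. The two vertices of level $1$ give $n_1=4+5=9$. The two vertices of level $3$ have intervals $[-1,1]$ and $[1,2]$, which together cover $\RR/3\ZZ$ once. So $P$ is balanced with $n_3=1$, and $L_P(t)=t^2+t+1$.
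\end{example}

\begin{remark}
A vertex with $q(v)\mid\ell(v)$ corresponds to a $T$-singularity of the toric surface of $P$, and it makes no periodic contribution to $L_P$ \cite{KW}. Wormleighton \cite{Wor} studied cancelling families of singularities that are obtained by cutting a $T$-cone into pieces, and conjectured that all cancellation arises in this way. The first claim of Theorem~\ref{thm:one} is a statement of this kind. The identity is a form of Noether's formula; compare \cite{AKcontent}. The main difficulty lies in the inequality. If all vertices are $T$-singularities, then it follows at once, because each vertex contributes at least $1$ to $\sum_q n_q$. In general, a vertex may contribute very little.
\end{remark}

\section{Proofs}\label{sec:proofs}

We begin with the construction. We then prove Theorem~\ref{thm:one} in five lemmas and deduce Theorem~\ref{thm:main}.

\begin{proof}[\bf Proof of Theorem~\ref{thm:construct}]
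The upper bound on $x$ is concave in $y$, and it can bend only at $y=1/N-1$ and $y=0$. The lower bound is linear. Their difference is $0$ at $y=1/N$, and it is $b-3/(f_kf_{k+1})>0$ at $y=-1$. So $P_k(m,h)$ is a convex polygon with at most five vertices, and all its horizontal slices for $-1\le y\le 1/N$ are non-empty.

Fix $t\ge1$ and an integer $j$ with $-t\le j\le t/N$. The slice of $tP_k(m,h)$ at height $j$ is obtained from that of $tT_k$ by moving the right endpoint by the integer
\[
m\min\{Nt,\,t-Nj\}+h\min\{0,j\}.
\]
The number of lattice points in the slice changes by the same integer. Writing $x_+=\max\{x,0\}$, we have
\[
\sum_{-t\le j\le t/N}\min\{Nt,\,t-Nj\}
=\sum_{j\ge-t}\Big[(t-Nj)_+-\big(t-N(j+t)\big)_+\Big]
=\sum_{j=-t}^{-1}(t-Nj).
\]
The last sum is $t^2+\frac N2t(t+1)$. The terms $\min\{0,j\}$ add up to $-\frac12t(t+1)$. The formula now follows from Proposition~\ref{prop:thin}, and comparison with \eqref{eq:pick} gives the two counts.
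\end{proof}

In Lemmas~\ref{lem:balanced}--\ref{lem:ten} we fix Setup~\ref{setup}. The first of them adapts Chowla's argument for the linear independence of cotangent values \cite{Cho}.

\begin{lemma}\label{lem:balanced}
The polygon $P$ is pseudo-integral if and only if it is balanced.
\end{lemma}

\begin{proof}
A non-zero lattice point $z$ lies on the boundary of exactly one positive dilate $tP$. Here $t$ is the maximum of $-\langle u,z\rangle$ over all normals $u$, so it is an integer. Together with Proposition~\ref{prop:basic}, this shows that $P$ is pseudo-integral if and only if $|\partial(tP)\cap\ZZ^2|=t\per(P)$ for all $t\ge1$.

Write an edge as $\{z+\tau d\mid\alpha\le\tau\le\beta\}$, where $z\in\ZZ^2$ and $d$ is the primitive counterclockwise direction. Its $t$th dilate, with the initial point removed, has $\lfloor t\beta\rfloor-\lfloor t\alpha\rfloor$ lattice points. At a vertex $v=(0,-1/q)$, the edge with normal $(a,q)$ has direction $d=(q,-a)$. So $v\equiv(\bar a/q)\,d\pmod{\ZZ^2}$, where $\bar a$ is the inverse of $a$ modulo $q$. Summing over the edges, and writing $\{\cdot\}$ for the fractional part, we obtain
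\[
|\partial(tP)\cap\ZZ^2|-t\per(P)=\sum_v\Big(\Big\{\frac{t\,\overline{a_v}}{q(v)}\Big\}-\Big\{\frac{t\,\overline{a'_v}}{q(v)}\Big\}\Big).
\]
For $x\in(\ZZ/q\ZZ)^\times$, let $\gamma_q(x)$ be the number of vertices of level $q$ with $a_v\equiv x$, minus the number with $a'_v\equiv x$. Let $((y))$ be the odd function that equals $\{y\}-\frac12$ for $y\notin\ZZ$ and $0$ for $y\in\ZZ$. The two fractions at a vertex have the same denominator, so the sum above equals
\begin{equation}\label{eq:saw}
\sum_q\ \sum_{x\in(\ZZ/q\ZZ)^\times}\gamma_q(x)\,((t\bar x/q)).
\end{equation}
The jump of $\mu_q(x)+\mu_q(-x)$ at $x$ is $\gamma_q(x)-\gamma_q(-x)$. So $P$ is balanced if and only if every $\gamma_q$ is an even function. In that case \eqref{eq:saw} vanishes.

Conversely, assume that \eqref{eq:saw} vanishes for all $t$, and that some $\gamma_q$ is not even. Take the largest such $q$; then $q\ge3$. The larger levels contribute zero to \eqref{eq:saw}. The smaller levels contribute functions of $t$ with periods less than $q$. These have no Fourier component at a frequency $k/q$ with $k$ coprime to $q$. We use the finite Fourier expansion \cite{BR}
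\[
((t\bar x/q))=\frac{\sqrt{-1}}{2q}\sum_{j=1}^{q-1}\cot\Big(\frac{\pi j}q\Big)\exp\Big(2\pi\sqrt{-1}\,\frac{j\bar xt}q\Big).
\]
The component of \eqref{eq:saw} at $k/q$ gives $\sum_x\gamma_q(x)\cot(\pi kx/q)=0$ for every $k$ coprime to $q$. Let $\chi$ be an odd Dirichlet character modulo $q$. Multiplying by $\chi(k)$ and summing over $k$, we get
\[
\Big(\sum_x\gamma_q(x)\overline{\chi(x)}\Big)\Big(\sum_k\chi(k)\cot\frac{\pi k}q\Big)=0 .
\]
The second factor is $\frac{2q}\pi L(1,\chi)$, which is non-zero by Dirichlet's theorem. Hence $\gamma_q$ is orthogonal to all odd characters. So it is even, a contradiction.
\end{proof}

\begin{lemma}\label{lem:noether}
If $P$ is balanced, then $\per(P)+\sum_qn_q=12$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a strictly convex two-dimensional cone with primitive generators $u$ and $u'$. Let $\psi$ be the linear function with $\psi(u)=\psi(u')=1$. Choose a regular subdivision of $\sigma$ with ray generators $u=z_0,z_1,\dots,z_r=u'$, and put
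\[
\nu(\sigma):=3r-\sum_{j=1}^{r-1}c_j-\psi(z_1)-\psi(z_{r-1}),
\]
where $z_{j-1}+z_{j+1}=c_jz_j$. In any regular fan,
\begin{equation}\label{eq:cj}
c_j=\psi(z_{j-1})+\psi(z_{j+1})\qquad\text{whenever }\psi(z_j)=1 .
\end{equation}
Complete the subdivision by a fixed regular subdivision of the complement of $\sigma$. Then \eqref{eq:twelve} and \eqref{eq:cj} show that $\nu(\sigma)$ does not depend on the subdivision of $\sigma$. In particular, $\nu$ is invariant under $\mathrm{GL}_2(\ZZ)$.

For integers $a<a'$ coprime to $q$, let $\nu_q(a,a')$ be the value of $\nu$ on the cone spanned by $(a,q)$ and $(a',q)$. Here $\psi(x,y)=y/q$. By \eqref{eq:cj}, the function $\nu_q$ is additive under concatenation of intervals. It is also invariant under translation by $q$ and under $[a,a']\mapsto[-a',-a]$.

We claim that $\nu_q(a,a+q)=1$, and we prove this by a mutation. Take a complete regular fan that contains the rays of $(1,0)$, $(a,q)$ and $(-1,0)$. Apply the shear $(x,y)\mapsto(x+y,y)$ to the sector between $(1,0)$ and $(a,q)$. This opens a gap between $(a+q,q)$ and $(a,q)$, which we fill with a regular subdivision. The number $c_j$ at the ray $(1,0)$ increases by $1$. The shear preserves $\psi$, so by \eqref{eq:cj} the remaining change in $\sum(3-c_j)$ is $\nu_q(a,a+q)$. The claim follows from \eqref{eq:twelve}.

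The points of $(\ZZ/q\ZZ)^\times$ cut $\RR/q\ZZ$ into arcs $J$, and we have shown that $\nu_q(J)=\nu_q(-J)$ and $\sum_J\nu_q(J)=1$. Since $P$ is balanced,
\begin{equation}\label{eq:level}
\sum_{q(v)=q}\nu_q(a_v,a'_v)=\sum_J\frac{\mu_q(J)+\mu_q(-J)}2\,\nu_q(J)=n_q .
\end{equation}

Now choose a regular refinement of the inner normal fan of $P$. Let $u$ be the normal of an edge $[v^-,v^+]$. Let $z^\pm$ be the neighbour of $u$ in the normal cone of $v^\pm$. The function $\psi$ of that cone is $\psi^\pm=-\langle v^\pm,\cdot\,\rangle$. Since $u$ and $z^-$ form a basis, $\psi^-(z^-)-\psi^+(z^-)$ is the length of the edge. So \eqref{eq:cj} gives
\[
c_u=\psi^+(z^+)+\psi^-(z^-)-\operatorname{length}([v^-,v^+]).
\]
Substituting this into \eqref{eq:twelve} yields $12=\per(P)+\sum_v\nu_{q(v)}(a_v,a'_v)$. Now apply \eqref{eq:level}.
\end{proof}

The change of lattice in the next lemma is the one that Kasprzyk and Nill \cite{KN} used for reflexive polygons of higher index.

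\begin{lemma}\label{lem:lattice}
\begin{enumerate}
\item[\textup{(a)}] If $P$ is balanced, then the levels of its vertices have greatest common divisor $1$.
\item[\textup{(b)}] Let $v_1,\dots,v_r$ be consecutive vertices of level $q$. Let $u$ and $u'$ be the normals of the edges entering $v_1$ and leaving $v_r$. Then $q$ divides $\det(u,u')$. If $r\ge2$ and the normal cones of $v_1,\dots,v_r$ together span an angle less than $\pi$, then $|\det(u,u')|=q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $g$ divides $q(v)$, and let $u$ be the normal of either edge at $v$. Then
\[
\Lambda:=\{z\in\ZZ^2\mid\langle\xi_v,z\rangle\in g\ZZ\}=\ZZ u+g\ZZ^2,
\]
because the right side is contained in the left side and both have index $g$. So consecutive vertices whose levels are divisible by $g$ define the same lattice $\Lambda$, and it contains the normals of all their edges.

(a) Let $g$ divide all levels. Use $\Lambda$ as the lattice of normals, and its dual as the lattice for $P$. Setup~\ref{setup} still holds, and $\per(P)=2\area(P)$ is multiplied by $g$. A normal $(a,q)$ at $v$ acquires coordinates $(a,q/g)$. So the levels are divided by $g$, and the intervals $[a_v,a'_v]$ do not change. The new covering function at level $q/g$ is $\sum_{j=0}^{g-1}\mu_q(x+jq/g)$. Hence $P$ is still balanced, and $\sum_qn_q$ is multiplied by $g$. Lemma~\ref{lem:noether}, applied to both lattices, gives $12g=12$.

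(b) Take $g=q$. The first claim holds because $u,u'\in\Lambda$. For the second, let $\sigma$ be the union of the normal cones, and let $G(z)=-\min_{x\in P}\langle x,z\rangle$. On the normal cone of $v_j$ we have $G=\langle\xi_{v_j},\cdot\,\rangle/q$. So $G$ takes positive integer values at the non-zero points of $\Lambda\cap\sigma$. On the other hand, $G$ is convex, it is not linear on $\sigma$, and $G(u)=G(u')=1$. So $G<1$ on the triangle $\conv\{0,u,u'\}$ except at $u$ and $u'$. Therefore this triangle contains no points of $\Lambda$ other than its vertices, and $u,u'$ is a basis of $\Lambda$.
\end{proof}

\begin{notation}
A \emph{run} is a maximal set of cyclically consecutive vertices of the same level. We write $W(y)$ for the length of the horizontal slice of $P$ at height $y$. This is a concave function.
\end{notation}

\begin{lemma}\label{lem:two}
Suppose that $P$ is balanced and $\per(P)>9$. Then $\per(P)=10$, and no two edges of $P$ are parallel. Exactly two levels $A>B$ occur, and $B\ge3$. Each of them has at least two runs, and $n_A=n_B=1$.
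\end{lemma}

\begin{proof}
Suppose that two edges are parallel. We may assume that they lie on the lines $y=\pm1$. We have $W(0)\le2$, because $(\pm1,0)$ are not interior points. By concavity, $\area(P)\le2W(0)\le4$, which contradicts $\per(P)>9$.

The $n_q$ are integers, so Lemma~\ref{lem:noether} gives $\sum_qn_q\le2$. Thus at most two levels occur. If only one level occurs, then it is $1$ by Lemma~\ref{lem:lattice}(a). But then $n_1$ is at least the number of vertices, which is impossible. So there are two coprime levels $A>B$, with $n_A=n_B=1$ and $\per(P)=10$. Equivalently, the numbers $\ell(v)$ add up to $q$ over the vertices of level $q\in\{A,B\}$.

The two levels have the same number of runs. Suppose that each has only one, and let $u$ and $u'$ be the normals of the two edges that join the runs. Since $u'\ne-u$, the normal cones of one run, of level $q$, span an angle less than $\pi$. Those of the other run, of level $q'$, span an angle greater than $\pi$. The second run has at least two vertices, so $q'\ge2$. By Lemma~\ref{lem:lattice}(b), $q'$ divides $\det(u,u')$. But $|\det(u,u')|$ equals $q^2$ if the first run is a single vertex, and it equals $q$ otherwise. This contradicts the coprimality of $q$ and $q'$.

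Hence there are at least two vertices of level $B$, and $B\ge2$. A vertex of level $2$ has even $\ell(v)$, so $B=2$ is impossible as well.
\end{proof}

\begin{lemma}\label{lem:ten}
If $P$ is balanced, then $\per(P)\le9$.
\end{lemma}

\begin{proof}
Assume the contrary, and use the notation of Lemma~\ref{lem:two}. By Lemma~\ref{lem:balanced} and Proposition~\ref{prop:basic}, the polygon $tP$ has $10t$ boundary lattice points for every $t\geq 1$.

\smallskip
\emph{The shape of $P$.}
Two of the ten boundary lattice points of $P$ are congruent modulo $3$. The open segment between them contains at least two lattice points, so it cannot pass through the interior of $P$. Hence $P$ has an edge $E_0$ of length $\lambda\ge3$. Choose coordinates such that $E_0$ lies on the line $y=-1$, and call its left and right endpoints $v_L$ and $v_R$. No other edge is horizontal. So $P$ has a unique top vertex, at some height $\varepsilon>0$, and the other edges form a left side and a right side.

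For an edge $E\ne E_0$ with normal $(u_1,u_2)$, put $s(E)=|u_1|\geq 1$. We use two facts.
\begin{enumerate}
\item[(S1)] A piece of $E$ of height $\eta$ has length $\eta/s(E)$. The line through $E$ meets the $x$-axis at distance $1/s(E)$ from the origin.
\item[(S2)] The lowest edges of the two sides have $s$-values $s_L=\ell(v_L)q(v_L)$ and $s_R=\ell(v_R)q(v_R)$. When we move up a side through a vertex $v=(x,y)$ with $-1<y\le0$, the value of $s$ increases by $\ell(v)q(v)|y|$.
\end{enumerate}
Fact (S1) is immediate. The amounts in (S2) come from the last sentence of Setup~\ref{setup}. The change is an increase because, for $y<0$, convexity forces the line of the upper edge to meet the $x$-axis closer to the origin.

Put $\omega=W(0)$ and $\rho=1/s_L+1/s_R$. Then $\omega\le\rho\le2/B\le2/3$. By concavity, $W(y)\le\omega-(\lambda-\omega)y$ for $0\le y\le\varepsilon$. In particular $\varepsilon<1$. Also $(\pm1,0)\notin P$, since $s_L,s_R\ge3$. So all ten boundary lattice points lie on $E_0$. It follows that $\lambda\ge9$ and $\lambda-\omega>8$. Therefore
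\begin{equation}\label{eq:eps}
\varepsilon<\frac\omega8\le\frac1{4B}.
\end{equation}

Let $\delta=10-\lambda$ be the total length of the two sides. All edges are at lattice distance $1$ from the origin, so the part of $\partial P$ above the $x$-axis has length $2\area(P\cap\{y\ge0\})$. This is at most $\omega^2/(\lambda-\omega)$. By (S1) and (S2), the parts of the two sides below the $x$-axis have lengths at most $1/s_L$ and $1/s_R$. Hence
\begin{equation}\label{eq:delta}
\delta\le\rho+\frac{\omega^2}8\le\rho\Big(1+\frac\rho8\Big).
\end{equation}

By \eqref{eq:eps}, every vertex above the $x$-axis has level $A$. So $\varepsilon\ge1/A$, and
\begin{equation}\label{eq:A}
8/A<\rho .
\end{equation}
In particular, $v_L$ and $v_R$ cannot both have level $A$. After a reflection, we may assume that $v_R$ has level $B$.

\smallskip
\emph{Points with denominator $B$.}
The edge $BE_0$ of $BP$ has a lattice endpoint, so it contains $\lfloor B\lambda\rfloor+1$ lattice points. Hence the number of points of $\frac1B\ZZ^2$ on $\partial P\setminus E_0$ is
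\[
M:=10B-\lfloor B\lambda\rfloor-1=\lceil B\delta\rceil-1 .
\]
Since level $B$ has two runs, some vertex $p$ of level $B$ does not lie on $E_0$. So $M\ge1$ and $\delta>1/B$. Note that $p$ lies on or below the $x$-axis.

\smallskip
\emph{Case 1: $v_L$ has level $A$.}
Here $\rho\le1/A+1/B$, so \eqref{eq:A} gives $A>7B$. Thus $\rho<\frac8{7B}\le\frac8{21}$, and \eqref{eq:delta} gives $\delta<\frac{22}{21}\rho<2/B$. So $M=1$, and $p$ is the only point of $\frac1B\ZZ^2$ on $\partial P\setminus E_0$. If $\ell(v_R)\ge2$, then $\rho<\frac9{14B}$ and $\delta<1/B$, which is false. Hence $s_R=B$.

Let $v$ be the upper endpoint of the lowest edge of the left side. Suppose that $v$ has level $A$. Then the length of this edge is a multiple of $1/A$, and $A$ divides $s_L$. So the height of the edge is an integer, and $v$ lies on the $x$-axis. The next edge has $s=s_L\ge A$, and its length is a multiple of $1/(AB)$. Its height is therefore at least $1/B$, which contradicts \eqref{eq:eps}. We conclude that $v=p$.

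Let $E'$ be the edge that leaves $p$ upwards, and let $E$ be the lowest edge of the right side. We have $s(E')\ge s_L\ge A$ and $s(E)=B$. The horizontal distance between the lines through $E$ and $E'$ is at least $9$ at height $-1$, and at most $2/3$ at height $0$. So these lines meet above the $x$-axis, and their normals $u,u'$ satisfy
\[
|\det(u,u')|>8\,s(E)\,s(E')>A .
\]
The vertices between $E$ and $E'$, going over the top, all have level $A$. Their normal cones span an angle less than $\pi$. By Lemma~\ref{lem:lattice}(b) there is only one of them, namely the top vertex. So $E$ crosses the $x$-axis, and it does so at $(1/B,0)$. This is a second point of $\frac1B\ZZ^2$ on $\partial P\setminus E_0$, a contradiction.

\smallskip
\emph{Case 2: $v_L$ has level $B$.}
Now $B\delta$ is an integer, so $B\delta\ge2$. By \eqref{eq:delta} we have $\delta\le\frac{13}{12}\rho$. This excludes $\rho\le\frac3{2B}$, so $\ell(v_L)=\ell(v_R)=1$ and $s_L=s_R=B$. It also gives $\delta<3/B$, so $\delta=2/B$ and $M=1$. The vertices of level $B$ are therefore $v_L$, $v_R$ and $p$, and $\ell(p)=B-2$.

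By symmetry, we may assume that $p$ lies on the left side. As level $B$ has two runs, another vertex lies between $v_L$ and $p$. By (S2), the edge just below $p$ has $s\ge B+1$. If $p$ were on the $x$-axis, then it would be $(-1/s,0)$ and would have level $s>B$. So $p$ has height at most $-1/B$, and by (S2) the value of $s$ increases at $p$ by at least $B-2$. Hence $s\ge2B-1\ge\frac53B$ on the left side between the heights $-1/B$ and $0$. This improves the estimates behind \eqref{eq:delta}. We now have $\omega\le\frac1B+\frac3{5B}=\frac8{5B}$, and
\[
\delta\le\frac1B+\Big(1-\frac1B\Big)\frac1B+\frac1B\cdot\frac3{5B}+\frac18\Big(\frac8{5B}\Big)^2=\frac2B-\frac2{25B^2}.
\]
This contradicts $\delta=2/B$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:one}]
Combine Lemmas~\ref{lem:balanced}, \ref{lem:noether} and \ref{lem:ten}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
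Let $P$ be pseudo-integral. By Proposition~\ref{prop:basic}, its Ehrhart function is \eqref{eq:pick} with $b\ge1$. If $i=0$, then $b\ge3$ because the area is positive. If $i=1$, then a lattice translate of $P$ is as in Setup~\ref{setup}, and Theorem~\ref{thm:one} gives $b\le9$.

Conversely, the pair $(0,b)$ with $b\ge3$ is realised by $\conv\{(0,0),(b-2,0),(0,1)\}$. Let $(i,b)$ be one of the other pairs, and put $m=i-1$. We can choose $k\ge2$ such that $h:=9+mN_k-b$ is non-negative. Indeed, either $m=0$ and $b\le9$, or $m\ge1$ and $N_k\to\infty$. Since $f_kf_{k+1}\ge10$, Theorem~\ref{thm:construct} applies, and $P_k(m,h)$ realises $(i,b)$.
\end{proof}

\section{Observations about pseudo-integral polytopes}\label{sec:obs}

The polynomial \eqref{eq:pick} has $h^*$-vector $(1,\,i+b-3,\,i)$. So Theorem~\ref{thm:main} can be restated as follows.

\begin{corollary}
An integer vector $(1,h_1^*,h_2^*)$ is the $h^*$-vector of a pseudo-integral polygon if and only if $h_2^*=0$ and $h_1^*\ge0$, or $h_2^*=1$ and $-1\le h_1^*\le7$, or $h_2^*\ge2$ and $h_1^*\ge h_2^*-2$.
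\end{corollary}

By Hensley's theorem \cite{Hen}, the volume of a lattice polytope with $i\ge1$ interior lattice points is bounded in terms of $i$ and the dimension. Polynomiality of the Ehrhart function is not enough for such a bound.

\begin{corollary}
For all $d\ge2$ and $i\ge2$, there are $d$-dimensional rational polytopes of arbitrarily large volume that have a polynomial Ehrhart function and exactly $i$ interior lattice points.
\end{corollary}

\begin{proof}
Take $P_k(i-1,0)\times[0,2]^{d-2}$ and let $k\to\infty$.
\end{proof}

The anticanonical polygons of toric log del Pezzo surfaces $X$ are exactly the polygons of Setup~\ref{setup}. For these we have $h^0(X,-tK_X)=L_P(t)$ and $K_X^2=\per(P)$. The degree $K_X^2$ is unbounded in general, as the planes $\mathbb P(1,1,k)$ show.

\begin{corollary}
Let $X$ be a toric log del Pezzo surface. If $h^0(X,-tK_X)$ is a polynomial in $t\ge1$, then $K_X^2\in\{1,\dots,9\}$. All nine values occur.
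\end{corollary}

\begin{example}
For $k=1,2,3,4$, the quadrilateral $P_k(1,0)$ has two interior lattice points, and it has $14$, $38$, $203$ and $1334$ boundary lattice points respectively. A lattice polygon with two interior points has at most $10$ boundary points. So none of these quadrilaterals is mutation equivalent to a lattice polygon, although each is built from a triangle that is.
\end{example}

Our examples with $i\geq 2$ have four or five vertices, and their denominators grow with $k$. This suggests the following questions.

\begin{question}
Which pairs $(i,b)$ with $i\ge2$ occur for pseudo-integral triangles?
\end{question}

\begin{question}
What is the smallest denominator of a pseudo-integral polygon with given $i$ and $b$?
\end{question}

\begin{question}
For $d\ge3$, is the volume bounded among $d$-dimensional rational polytopes that have a polynomial Ehrhart function and exactly one interior lattice point?
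\end{question}

\end{document}
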